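\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\overline{M}_{0,n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title[Decomposing boundary expressions beyond the cube]{Decomposing Effective Boundary Expressions on $\M$ Beyond the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavey and Genlik proved that an effective boundary expression of the log-canonical class on $\M$ is a sum of expressions of the omega classes, provided that every divisor $D_{\{i,j\}}$ has coefficient at most one. We determine which of these bounds are needed. For the standard ordering of the markings exactly six can be dropped, and the resulting theorem extends, together with an integral version, to all nonnegative combinations of omega classes. If the ordering may vary, or if convex combinations over orderings are allowed, then for $n\geq10$ the sets of bounds that can be dropped are characterized by three, respectively two, forbidden subgraphs. In this way the decomposition extends from the subtour elimination polytope to the spanning tree polytope and to a polytope of oriented forests. The main tool is a splitting-off theorem for graphs with negative edge weights. With no bounds at all, every integral expression decomposes for some ordering if and only if $n\leq6$, and the full polytope has exponential extension complexity.
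\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be the moduli space of stable rational curves with markings $[n]=\{1,\dots,n\}$. It has one boundary divisor $D_I=D_{I^c}$ for each partition of $[n]$ into two sets of size at least two. Cavey and Genlik \cite{CG} attach to a divisor class $D$ the polytope
\[
Q(D)=\Big\{(a_I)\ \Big|\ D=\sum a_I[D_I],\ a_I\geq0\Big\}
\]
of its effective boundary expressions. Here, and in all such sums, each boundary divisor is listed once.

Let $\omega_k$ be the pullback of $\psi_k$ from $\overline M_{0,k}$. The polytopes $Q(\omega_k)$ are simplices, and the log-canonical class is $\kappa=\omega_4+\dots+\omega_n$. The decomposition theorem \cite[Theorem G]{CG} states that
\begin{equation}\label{eq:CG}
Q(\kappa)\cap B=\big(Q(\omega_4)+\dots+Q(\omega_n)\big)\cap B,
\end{equation}
where $B$ is defined by the $\binom n2$ bounds $a_{\{i,j\}}\leq1$. The left side is a copy of the subtour elimination polytope of $K_n$. In that language, \eqref{eq:CG} corresponds to the theorem of Arthanari and Usha that the multistage-insertion relaxation of the traveling salesman problem projects onto the subtour elimination polytope \cite{Usha,AU}. It is shown in \cite{CG} that one can neither drop all the bounds involving the marking $n$ nor, for $n\geq6$, raise all the bounds at once. This leaves the question:

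\begin{quote}
\textit{Exactly which of the bounds $a_{\{i,j\}}\leq1$ are needed to decompose an effective boundary expression of $\kappa$?}
\end{quote}

Our main result, Theorem C, answers it for four notions of decomposition.

\subsection{Main structural result}

Put $x_{ij}=1-a_{\{i,j\}}$. Then $Q(\kappa)$ becomes the set of real edge weightings of $K_n$ in which all degrees equal $2$ and all cuts have weight at least $2$. Dropping a bound means allowing an edge to have negative weight. Lov\'asz's splitting-off theorem \cite{Lov}, on which the proof of \eqref{eq:CG} in \cite{CG} rests, is then unavailable, and we prove a replacement.

We write $3K_2$ for three disjoint edges, $K_3+K_2$ for a triangle with a disjoint edge, and $2P_3$ for two vertex-disjoint paths with two edges each. Subgraphs need not be induced.

\begin{ThmA}[Theorem \ref{thm:split}]
Consider a real edge weighting of $K_n$, $n\geq5$, with all degrees equal to $2$ and all cuts at least $2$. Suppose that its negative edges contain neither $3K_2$ nor $K_3+K_2$. Then any vertex that meets no negative edge can be split off completely, keeping all remaining cuts at least $2$.
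\end{ThmA}

The same two graphs govern a classical theorem of Papernov and Lomonosov: they are the demand graphs that prevent the cut condition from being sufficient for multicommodity flows \cite{Pap,Lom,Sch}. Our proof combines the uncrossing argument for Lov\'asz's theorem (see \cite[Chapter 8]{Frank}) with the kind of case analysis used for these demand graphs. Our counterexamples adapt the standard $K_{2,3}$ obstruction from multiflow theory.

\subsection{Main applications}

\subsubsection{Nonnegative combinations of omega classes}

The classes $\sum c_k\omega_k$ with $c_k\geq0$ are the pullbacks of the nef classes under the Keel--Tevelev embedding $\M\to\mathbb P^1\times\dots\times\mathbb P^{n-3}$ \cite{KT}. A weighted form of Theorem A decomposes all of them.

\begin{ThmB}[Theorem \ref{thm:weighted} and Proposition \ref{prop:box}]
Let $c_4,\dots,c_n\geq0$, and let $B_c$ be defined by $a_{\{i,j\}}\leq c_j$ for $i<j$ and $j\geq5$. Then
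\[
Q\Big(\sum_{k=4}^n c_k\omega_k\Big)\cap B_c=\Big(\sum_{k=4}^n c_k\,Q(\omega_k)\Big)\cap B_c .
\]
If the $c_k$ are integers, every integral point of this set is obtained by adding $c_k$ vertices of $Q(\omega_k)$ for each $k$. For $\kappa$, the equality fails if any single bound defining $B_c$ is raised by any positive amount.
\end{ThmB}

\subsubsection{The log-canonical class and forbidden subgraphs}

Relabeling the markings according to an ordering $\sigma$ of $[n]$ gives classes $\omega_k^\sigma$ and a Minkowski sum
\[
S^\sigma=Q(\omega_4^\sigma)+\dots+Q(\omega_n^\sigma)\subseteq Q(\kappa).
\]
For a graph $H$ on $[n]$, we drop the bounds indexed by its edges and set
\[
Q_H=\{a\in Q(\kappa)\mid a_e\leq1\text{ for every pair $e$ that is not an edge of }H\}.
\]
Thus \eqref{eq:CG} says that $Q_H\subseteq S^{\mathrm{id}}$ when $H$ has no edges.

\begin{ThmC}[Theorems \ref{thm:if} and \ref{thm:onlyif}]
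Let $n\geq10$ and let $H$ be a graph on $[n]$.
\begin{enumerate}
\item $Q_H\subseteq S^{\mathrm{id}}$ if and only if all edges of $H$ lie inside $[4]$.
\item $Q_H\subseteq Q(\kappa-\psi_n)+Q(\psi_n)$ if and only if $n$ is isolated in $H$ and $H$ contains neither $3K_2$ nor $K_3+K_2$.
\item $Q_H\subseteq\bigcup_\sigma S^\sigma$ if and only if $H$ contains none of $3K_2$, $K_3+K_2$ and $2P_3$.
\item $Q_H\subseteq\conv\bigcup_\sigma S^\sigma$ if and only if $H$ contains neither $3K_2$ nor $K_3+K_2$.
\end{enumerate}
Part (1) and all the ``if'' statements hold for $n\geq5$. Parts (2) and (3) hold for $n\geq7$.
\end{ThmC}

Part (2) is the optimal form of the inductive step behind \eqref{eq:CG}. If $H$ is the star at $n$, then $Q_H$ is the spanning tree polytope of $K_{n-1}$ \cite[Theorem E]{CG}, and it is shown in \cite{CG} that this polytope is not contained in $S^{\mathrm{id}}$. By part (3), each of its points nevertheless lies in some $S^\sigma$. This case is close in spirit to the inductive constructions of unions of spanning trees \cite{FS}.

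\subsubsection{Oriented forests}

Part (4) allows us to drop all $2n-3$ bounds that involve two given markings. The resulting polytope has a combinatorial description.

\begin{ThmD}[Theorem \ref{thm:forests}]
Let $p,q\in[n]$ be distinct, let $U=[n]\setminus\{p,q\}$, and let $H$ consist of all pairs meeting $\{p,q\}$. For every forest $F$ on $U$ with arbitrarily oriented edges,
\[
\kappa=\sum_{I\subseteq U,\ |I|\geq2}\big(k(F_I)-1\big)[D_I]+\sum_{\varnothing\neq J\subsetneq U}\rho_F(J)\,[D_{J\cup\{p\}}].
\]
Here $k(F_I)$ counts the components of the forest induced on $I$, and $\rho_F(J)$ counts the arcs entering $J$ from $U\setminus J$. The polytope $Q_H$ is the convex hull of these expressions.
\end{ThmD}

Orienting every component away from a root recovers the spanning tree expressions of \cite[Theorem F]{CG}.

\subsubsection{The untruncated polytope}

One might hope to remove all the bounds, either for integral expressions or by using other simplices. Our last theorem shows that both hopes fail.

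\begin{ThmE}[Theorems \ref{thm:integral} and \ref{thm:xc}]\leavevmode
\begin{enumerate}
\item For $n\leq6$, every integral point of $Q(\kappa)$ is a sum of vertices of the $Q(\omega_k^\sigma)$ for some $\sigma$. For every $n\geq7$, some integral point lies outside $\conv\bigcup_\sigma S^\sigma$.
\item Any polyhedron having $Q(\kappa)$ as an affine image has at least $(3/2)^{n-4}$ facets. Hence, if $Q(\kappa)$ is the intersection of $L$ half-spaces with a Minkowski sum of simplices having $N$ vertices in total, then $L+N\geq(3/2)^{n-4}$.
\end{enumerate}
\end{ThmE}

We do not determine the facets of $S^{\mathrm{id}}$, nor the exact lists of graphs in Theorem C below the stated values of $n$. We also do not know whether part (4) has a refinement that takes the zero weights into account, in the way that signed graphs without an odd $K_5$ minor refine Papernov's list for multiflows \cite{GG}.

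\section{Background}

\subsection{Graph theory notation}

For a finite set $V$, let $\E_V$ be the set of pairs in $V$. A \emph{weighting} is a vector $x\in\R^{\E_V}$, and $\ee_{uv}$ denotes a standard basis vector. We extend weightings by zero to larger vertex sets. A subset of $V$ is \emph{proper} if it is neither empty nor $V$. Let $x(\E_I)$ be the total weight inside $I$, let $x(A,B)$ be the total weight between disjoint sets $A$ and $B$, and put
\[
d(I)=d_x(I)=x(I,V\setminus I).
\]
We write $d(v)$ for $d(\{v\})$. The \emph{neighbors} of $v$ are the vertices $u$ with $x_{uv}>0$, and $N(x)$ is the graph of edges of negative weight. Counting the contribution of each edge gives
\begin{align}
d(X)+d(Y)&=d(X\cap Y)+d(X\cup Y)+2x(X\setminus Y,\,Y\setminus X),\label{eq:sub}\\
d(X)+d(Y)&=d(X\setminus Y)+d(Y\setminus X)+2x\big(X\cap Y,\,V\setminus(X\cup Y)\big).\label{eq:posi}
\end{align}
For distinct vertices $k,i,j$, define
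\[
t^k_{ij}=\ee_{ik}+\ee_{jk}-\ee_{ij}.
\]
Its cut at $I$ has weight $2$ if $I$ separates $k$ from $\{i,j\}$, and weight $0$ otherwise. \emph{Splitting off} at $k$ means subtracting nonnegative multiples of the vectors $t^k_{ij}$.

We use three known facts.

\begin{lem}[{\cite[Section 1]{Sch}}]\label{lem:list}
If a graph contains neither $3K_2$ nor $K_3+K_2$, then either two vertices cover all its edges, or it is $K_4$ or the $5$-cycle $C_5$ together with isolated vertices.
\end{lem}

\begin{lem}[\cite{Ed}]\label{lem:edmonds}
The convex hull of the incidence vectors of forests on $U$ consists of the weightings $x\geq0$ with $x(\E_I)\leq|I|-1$ for all nonempty $I\subseteq U$.
\end{lem}

\begin{lem}\label{lem:orient}
Let $x\geq0$ be a weighting on $U$ and let $h\in\R^U$. Suppose that $x(\E_I)\leq\sum_{u\in I}h_u$ for all $I\subseteq U$, with equality for $I=U$. Then there are numbers $y_{u\to v}\geq0$ with $y_{u\to v}+y_{v\to u}=x_{uv}$ and $\sum_uy_{u\to v}=h_v$.
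\end{lem}

Lemma \ref{lem:orient} is the fractional form of Hakimi's orientation theorem \cite{Hak}. It is the supply--demand theorem for the edge--vertex incidence graph.

\subsection{Boundary expressions as weightings}

Let $n\geq4$. For a function $g$ on the proper subsets of $[n]$ with $g(I)=g(I^c)$, set
\[
D_g=\sum_ig(\{i\})\psi_i-\sum_Ig(I)[D_I].
\]
Fedorchuk's Effective Boundary Lemma \cite{Fed} says that $D_g=\sum a_I[D_I]$ if and only if some weighting $w$ has $d_w(i)=g(\{i\})$ for all $i$ and $d_w(I)=g(I)+a_I$ for all boundary divisors. It is stated there over $\mathbb Z$ and $\mathbb Q$, and holds over $\R$ by linearity.

Given $c=(c_4,\dots,c_n)$ with $c_k\geq0$, put $c_2=c_3=1$. For a proper set $I$, define
\[
m(I)=\max(\min I,\min I^c),\qquad f_c(I)=2c_{m(I)}.
\]
Let $R_n(c)$ be the set of weightings on $[n]$ with $d(I)\geq f_c(I)$ for all proper $I$, and with equality when $|I|=1$. Finally, let
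\[
T_k=\conv\{t^k_{ij}\mid i<j<k\},\qquad \Delta=2\ee_{12}+t^3_{12},\qquad M_n(c)=\Delta+\sum_{k=4}^nc_kT_k.
\]

\begin{lem}\label{lem:dict}
The formula $a_I=\frac12(d_x(I)-f_c(I))$ defines an affine bijection $R_n(c)\to Q(\sum c_k\omega_k)$. It carries $M_n(c)$ onto $\sum c_kQ(\omega_k)$, and it satisfies
\begin{equation}\label{eq:pair}
a_{\{i,j\}}=c_j-x_{ij}\qquad(i<j).
\end{equation}
\end{lem}

\begin{proof}
Let $g_k$ be the indicator function of the condition $m(I)=k$. For $k\geq3$,
\[
D_{g_k}=\psi_k-\sum_{k\in I,\ I\cap[k-1]=\varnothing}[D_I]=\omega_k,
\]
by the pullback formula for psi-classes. In particular $D_{g_3}=0$. Also $D_{g_2}=0$, which is the usual expression for $\psi_1+\psi_2$. Hence $D_{f_c/2}=\sum_{k\geq4}c_k\omega_k$, and Fedorchuk's lemma with $w=x/2$ shows that the map is well defined and onto. Equation \eqref{eq:pair} follows from $d(\{i,j\})=d(i)+d(j)-2x_{ij}$ and $f_c(\{i,j\})=f_c(\{i\})$, and it gives injectivity.

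We have $d_\Delta=2(g_2+g_3)$. Thus $x=\Delta+\sum c_ky^k$ with $y^k\in T_k$ is sent to $\sum c_k(\frac12d_{y^k}-g_k)$. By \cite[Theorem D]{CG}, the vectors $\frac12d_{t^k_{ij}}-g_k$ with $i<j<k$ are exactly the vertices of $Q(\omega_k)$.
\end{proof}

For $\kappa$, all $c_k$ equal $1$ and $f_c\equiv2$. We write $R(V)$ for the set of weightings on $V$ with all degrees equal to $2$ and all proper cuts at least $2$. Given the degree condition, $d(I)=2|I|-2x(\E_I)$, so the cut conditions read
\begin{equation}\label{eq:clique}
x(\E_I)\leq|I|-1\quad\text{for all proper }I.
\end{equation}
In particular $x_e\leq1$. Let $M^\sigma\subseteq R(V)$ be the copy of $M_n(1,\dots,1)$ given by an ordering $\sigma$ of $V$. Lemma \ref{lem:dict} identifies
\[
Q(\kappa)\leftrightarrow R([n]),\qquad S^\sigma\leftrightarrow M^\sigma,\qquad Q_H\leftrightarrow\{x\in R([n])\mid N(x)\subseteq H\}.
\]
Since $\kappa-\psi_n$ is the pullback of the log-canonical class of $\overline M_{0,n-1}$, and $Q$ is compatible with this pullback \cite[Theorem A]{CG}, it also identifies $Q(\kappa-\psi_n)+Q(\psi_n)$ with $R([n-1])+T_n$.

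\section{Splitting off with negative weights}

\begin{thm}\label{thm:split}
Let $V=W\sqcup\{s\}$ with $|W|\geq4$. Let $x$ be a weighting on $V$ with $x_{sv}\geq0$ for all $v\in W$. Suppose that $d_x(X)\geq f(X)$ for all proper subsets $X$ of $W$, with equality when $|X|=1$, and that we are in one of the following cases:
\begin{enumerate}
\item[(a)] $W=[n-1]$, $f=f_c$, and all edges of $N(x)$ lie inside $[4]$;
\item[(b)] $f\equiv2$, and $N(x)$ contains neither $3K_2$ nor $K_3+K_2$.
\end{enumerate}
Then
\[
x=x'+\sum_{\{u,v\}\subseteq W}y_{uv}\,t^s_{uv},\qquad y_{uv}\geq0,\qquad\sum y_{uv}=\tfrac12d_x(s),
\]
where $x'$ is a weighting on $W$ satisfying the same cut conditions and $N(x')\subseteq N(x)$. If $x$ and $f/2$ are integral, then $y$ can be chosen integral.
\end{thm}

In this section, a proper subset $X$ of $W$ is \emph{tight} if $d(X)=f(X)$. The theorem follows from one lemma.

\begin{lem}\label{lem:pair}
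Under the hypotheses of Theorem \ref{thm:split}, if $d(s)>0$, then $s$ has two distinct neighbors that lie in no common tight set.
\end{lem}

\begin{proof}
Suppose not. Write $\mu(X)=x(\{s\},X)$, and fix a neighbor $r$ of $s$.

\emph{Step 1: three maximal tight sets.} Since $f(X)=f(W\setminus X)$, a tight set $X$ satisfies
\[
d(X)\leq d(W\setminus X)=d(X\cup\{s\})=d(X)+\mu(W)-2\mu(X).
\]
So $\mu(X)\leq\mu(W)/2$. Any two tight sets $X,Y$ containing $r$, equal or not, therefore satisfy
\begin{equation}\label{eq:half}
\mu(X\cup Y)\leq\mu(W)-\mu(\{r\})<\mu(W).
\end{equation}
The set $\{r\}$ is tight, and by assumption the maximal tight sets containing $r$ cover all neighbors of $s$. By \eqref{eq:half} there are at least three such sets. Choose three, say $X_1,X_2,X_3$.

\emph{Step 2: uncrossing.} Let $X,Y$ be two of the $X_i$. They divide $W$ into four \emph{corners}, forming the two \emph{opposite} pairs
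\[
\{X\cap Y,\ W\setminus(X\cup Y)\}\quad\text{and}\quad\{X\setminus Y,\ Y\setminus X\}.
\]
All corners are nonempty, by maximality and \eqref{eq:half}. We claim:
\begin{quote}
$(*)$ If $A,B$ are opposite corners and $f(A)+f(B)=f(X)+f(Y)$, then a negative edge joins the other two corners.
\end{quote}
For the first pair, $X\cup Y$ is not tight, by maximality. Hence $d(X\cap Y)+d(X\cup Y)>d(X)+d(Y)$, and \eqref{eq:sub} gives $x(X\setminus Y,Y\setminus X)<0$. For the second pair, \eqref{eq:posi} gives
\[
x\big(X\cap Y,\,W\setminus(X\cup Y)\big)+\mu(X\cap Y)\leq0,
\]
and $\mu(X\cap Y)>0$ because $r\in X\cap Y$. This proves $(*)$.

\emph{Step 3: case \textup{(a)}.} With $X,Y$ as above, let $C$ be the corner whose least element is largest. Let $A,B$ be the opposite pair not containing $C$. Up to order and complementation in $W$, the sets $X,Y$ are $A\cup C$ and $B\cup C$. By the choice of $C$, we have $m(A\cup C)=m(A)$ and $m(B\cup C)=m(B)$. So $(*)$ applies and $C$ meets a negative edge. Thus $\min C\leq4$, and each corner contains exactly one element of $[4]$.

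It follows that $X_1,X_2,X_3$ induce the three different partitions of $[4]$ into pairs. In particular
\[
\sum_id(X_i)=\sum_if_c(X_i)=2(c_2+c_2+c_3)=6.
\]
Let $\chi(v)\in\{0,1\}^3$ record which of the $X_i$ contain $v\in V$. The vectors $\chi(1),\dots,\chi(4)$ have pairwise Hamming distance two, so they form one parity class of the cube. For $j\in[4]$, put $Z_j=\{v\in V\mid\chi(v)=\chi(j)\}$.

An edge $uv$ is cut by at least as many $X_i$ as $Z_j$. The two numbers agree if $u,v\in[4]$, and hence for every negative edge. For the edge $sr$ they are $3$ and $1$, since $\chi(s)=(0,0,0)$ and $\chi(r)=(1,1,1)$. Therefore
\[
\sum_jd(Z_j)<\sum_id(X_i)=6.
\]
On the other hand $d(Z_j)\geq f_c(Z_j\cap W)$; if $s\in Z_j$, this is the cut condition for $W\setminus Z_j$. As $Z_j\cap[4]=\{j\}$, we get $\sum_jd(Z_j)\geq2(c_2+c_2+c_3+c_4)\geq6$, a contradiction.

\emph{Step 4: case \textup{(b)}.} Here $(*)$ applies to both opposite pairs, so each pair is joined by a negative edge. These two edges are disjoint. We go through Lemma \ref{lem:list}.

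If the edges of $N(x)$ form $K_4$, we are in case (a) after relabeling.

Suppose that two vertices $p,q$ cover the edges of $N(x)$. Then one of the two edges contains $p$ and the other contains $q$. So $p$ and $q$ lie in distinct corners that are not opposite, which means that exactly one of $X,Y$ separates $p$ from $q$. This cannot hold for all three pairs of sets from $X_1,X_2,X_3$.

Suppose that the edges of $N(x)$ form $C_5$. Every corner contains one of its five vertices. Hence each $X_i$ divides these vertices into a pair $P_i$ and a triple, and $|P_i\cap P_j|=1$ for $i\neq j$. The two elements of the symmetric difference $P_i\triangle P_j$ lie in opposite corners, and those corners contain no other vertex of the cycle. So $P_i\triangle P_j$ is an edge of $C_5$. The three pairs $P_i$ form a star or a triangle, and in both cases their symmetric differences form a triangle. But $C_5$ has no triangle.
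\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Subtracting $\varepsilon t^s_{uv}$ lowers $d(X)$ by $2\varepsilon$ for the sets $X\subseteq W$ containing $u$ and $v$, and changes $d(X)$ for no other $X\subseteq W$. It does not decrease any weight inside $W$.

The vectors $y\geq0$ for which $x'=x-\sum y_{uv}t^s_{uv}$ is nonnegative at $s$ and satisfies the cut conditions form a nonempty compact set. Choose one that maximizes $\sum y_{uv}$. Then $N(x')\subseteq N(x)$, so $x'$ satisfies the hypotheses. If $d_{x'}(s)>0$, Lemma \ref{lem:pair} gives a pair whose coordinate $y_{uv}$ can be increased. Hence $d_{x'}(s)=0$, and $x'$ is a weighting on $W$.

In the integral case all degrees in $W$ are even, so $d(X)$ is even for every $X\subseteq W$. A set that is not tight then has $d(X)\geq f(X)+2$. We may therefore subtract $t^s_{uv}$ with $\varepsilon=1$ for the pair given by Lemma \ref{lem:pair}, and repeat until $d(s)=0$.
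\end{proof}

\section{Application I: Nonnegative combinations of omega classes}

By Lemma \ref{lem:dict}, the decomposition in Theorem B takes the following form.

\begin{thm}\label{thm:weighted}
If $x\in R_n(c)$ and all edges of $N(x)$ lie inside $[4]$, then $x\in M_n(c)$. If moreover $x$ and $c$ are integral, then $x-\Delta$ is a sum of $c_k$ vertices of $T_k$ for each $k$.
\end{thm}

\begin{proof}
On $\overline M_{0,4}$, each of the three boundary points has class $\omega_4$. So $Q(c_4\omega_4)$ consists of the nonnegative triples with sum $c_4$, and both claims hold for $n=4$. For $n\geq5$, apply Theorem \ref{thm:split}(a) with $s=n$. Since $d(n)=2c_n$, we obtain $x\in x'+c_nT_n$ with $x'\in R_{n-1}(c_4,\dots,c_{n-1})$ and $N(x')\subseteq N(x)$. In the integral case the second summand is a sum of $c_n$ vertices. Now use induction.
\end{proof}

\section{Application II: The log-canonical class and forbidden subgraphs}

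\subsection{Oriented forests}

Fix distinct $p,q\in V$ and let $U=V\setminus\{p,q\}$. For an oriented forest $F$ on $U$ with $k(F)$ components, let $x^F$ agree on $\E_U$ with the incidence vector of $F$, and put
\[
x^F_{pu}=1-\operatorname{indeg}_F(u),\qquad x^F_{qu}=1-\operatorname{outdeg}_F(u),\qquad x^F_{pq}=2-k(F).
\]

\begin{thm}\label{thm:forests}
Each $x^F$ lies in some $M^\sigma$ and corresponds to the expression in Theorem D. Moreover,
\[
\{x\in R(V)\mid x_e\geq0\text{ for all }e\in\E_U\}=\conv\{x^F\}.
\]
\end{thm}

\begin{proof}
Root each component of $F$. Order $V$ so that $p,q$ come first and parents precede their children. Start from $2\ee_{pq}$. For a root $u$, add $t^u_{pq}$. For a vertex $u$ with parent $v$, add $t^u_{vp}$ if the arc is $u\to v$, and add $t^u_{vq}$ if it is $v\to u$. The sum is $x^F$, so $x^F\in M^\sigma$.

The coefficient of $D_I$ is $|I|-1-x^F(\E_I)$. For $I\subseteq U$ this is $k(F_I)-1$. For $I=J\cup\{p\}$ it is $\sum_{u\in J}\operatorname{indeg}_F(u)-x^F(\E_J)=\rho_F(J)$.

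Now let $x\in R(V)$ be nonnegative on $\E_U$, and put $h_u=1-x_{pu}$. By \eqref{eq:clique} and Lemma \ref{lem:edmonds}, the restriction of $x$ to $\E_U$ is the expected incidence vector of a random forest on $U$. Applying \eqref{eq:clique} to $I\cup\{p\}$ gives
\begin{equation}\label{eq:h}
x(\E_I)\leq\sum_{u\in I}h_u\qquad(I\subseteq U).
\end{equation}
Equality holds for $I=U$, because $d(U\cup\{p\})=d(q)=2$. Take the numbers $y_{u\to v}$ from Lemma \ref{lem:orient}, and orient each edge $uv$ of the random forest as $u\to v$ with probability $y_{u\to v}/x_{uv}$. The expected indegree of $v$ is $h_v$. So the expectation of $x^F$ agrees with $x$ on $\E_U$ and on all edges $pu$. The degree equations determine the remaining weights, so the two vectors are equal.
\end{proof}

\subsection{The decompositions}

\begin{lem}\label{lem:isolated}
Let $|V|\geq5$ and $x\in R(V)$. If $N(x)$ contains none of $3K_2$, $K_3+K_2$ and $2P_3$, then some vertex meets no negative edge.
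\end{lem}

\begin{proof}
If $|V|=5$, any two edges at a vertex have total weight at least $0$, since the other two have weight at most $1$ each. So $N(x)$ is a matching, and it misses a vertex.

Let $|V|\geq6$, and suppose that every vertex meets a negative edge. By Lemma \ref{lem:list}, two vertices $p,q$ cover the edges of $N(x)$. In the notation of the previous proof, $h_u\geq0$ and $\sum_uh_u=x(\E_U)\leq|U|-1$. Thus at most $|U|-2$ vertices have $h_u>1$, that is, $x_{pu}<0$. So at least two vertices of $U$ are joined in $N(x)$ to $q$ and not to $p$. By symmetry, at least two are joined to $p$ and not to $q$. This is a copy of $2P_3$.
\end{proof}

\begin{thm}\label{thm:if}
The four ``if'' statements of Theorem C hold for $n\geq5$.
\end{thm}

\begin{proof}
Let $x\in R([n])$ with $N(x)\subseteq H$. Part (1) is Theorem \ref{thm:weighted}, and part (2) is Theorem \ref{thm:split}(b) with $s=n$.

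For (3), use Lemma \ref{lem:isolated} to find a vertex $s$ meeting no negative edge. Split it off by Theorem \ref{thm:split}(b), and place it last in the ordering. The resulting weighting has $N(x')\subseteq N(x)$, so we can continue until four vertices remain. Theorem \ref{thm:weighted} with $n=4$ then finishes the decomposition.

For (4), use Lemma \ref{lem:list}. If two vertices cover the edges of $H$, apply Theorem \ref{thm:forests}. Otherwise $H$ has at most five non-isolated vertices, so it does not contain $2P_3$ and part (3) applies.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm:if}}

From now on, a proper set is tight for $x\in R(V)$ if its cut has weight $2$.

\begin{defn}
A vertex $s$ is \emph{removable} if $x=x'+y$ with $x'\in R(V\setminus\{s\})$ and $y\in\conv\{t^s_{uv}\mid u,v\in V\setminus\{s\}\}$. It is \emph{blocked} if it meets a negative edge, or if every two of its neighbors lie in a common tight proper subset of $V\setminus\{s\}$.
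\end{defn}

A blocked vertex is not removable. Indeed, in such a decomposition the edges at $s$ are nonnegative, and some $t^s_{uv}$ has positive coefficient in $y$. Then $u$ and $v$ are neighbors of $s$, and every proper subset $X$ of $V\setminus\{s\}$ containing both has $d_x(X)>d_{x'}(X)\geq2$.

If $x_{ij}=1$, a \emph{subdivision} of $x$ along $ij$ replaces this edge by a path of weight-one edges through new vertices. It is obtained by adding vectors $t^k_{uv}$ with $k$ new, so it again lies in a polytope $R(\hat V)$. It has the same negative edges as $x$.

\begin{lem}\label{lem:subdiv}
Let $\hat x$ be a subdivision of $x\in R(V)$ along $ij$.
\begin{enumerate}
\item Removing a new vertex can only produce the subdivision that omits this vertex.
\item If $i$ and $j$ both meet negative edges, every blocked vertex of $x$ is blocked in $\hat x$.
\item If in addition all vertices of $x$ are blocked, then $\hat x$ lies in no $M^\sigma$.
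\end{enumerate}
\end{lem}

\begin{proof}
A new vertex has only two neighbors, so the vector $y$ is forced. This gives (1).

For (2), a vertex $s$ that meets no negative edge differs from $i$ and $j$, so its neighbors do not change. A tight set of $x$ gives a tight set of $\hat x$ when we put all new vertices on the same side as $i$.

For (3), suppose that $\hat x\in M^\sigma$. The last vertex of $\sigma$ is removable, with remainder in the Minkowski sum of the shortened ordering. By (2) it is a new vertex, and by (1) the remainder is a shorter subdivision. Repeating this, we find a removable vertex of $x$, a contradiction.
\end{proof}

\begin{prop}\label{prop:box}
Let $i<j\leq n$ with $j\geq5$, and let $0<\varepsilon\leq1$. There is a point of $R([n])\setminus M^{\mathrm{id}}$ whose only negative weight is $x_{ij}=-\varepsilon$. If $j=n$, it does not lie in $R([n-1])+T_n$.
\end{prop}

\begin{proof}
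Choose distinct $u,v,w\in[j-1]\setminus\{i\}$. Let $z=2\ee_{ij}+t^u_{ij}+t^v_{ij}+t^w_{ij}$, and let $z'$ be the incidence vector of the cycle $i,u,j,v,w$. Both lie in $R(\{i,j,u,v,w\})$. The weighting $\varepsilon z+(1-\varepsilon)z'$ has weight $1$ on $iu$, and its only negative weight is $-\varepsilon$ on $ij$. Let $x$ be its subdivision along $iu$ by the other $n-5$ labels.

If $x\in M^{\mathrm{id}}$, we can remove $n,n-1,\dots,j$ in turn. By Lemma \ref{lem:subdiv}(1), the edge $ij$ is still negative after $n,\dots,j+1$ have been removed. So $j$ is not removable at that stage. This proves both claims.
\end{proof}

We next give an example for each forbidden graph. When $|V|\leq7$, every cut has a side with at most three vertices. So a weighting with all degrees $2$ lies in $R(V)$ as soon as all weights are at most $1$ and every triangle of positive edges has total weight at most $2$. Unlisted weights are zero.

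\begin{ex}[$N(x)=K_3+K_2$]\label{ex:1}
Let $V=\{p,p',q,q',1,2,3\}$. For distinct $i,j\in[3]$, put
\[
x_{pi}=x_{qi}=1,\quad x_{p'i}=x_{q'i}=x_{pp'}=x_{qq'}=\tfrac12,\quad x_{ij}=-\tfrac12,\quad x_{pq}=-\tfrac32.
\]
All degrees are $2$. The positive triangles are $pp'i$ and $qq'i$, and they have weight $2$. The neighbors of $p'$ are $p,1,2,3$. The sets $\{p,i\}$ are tight, and so are the sets $\{i,j,q,q'\}$, which are complements of positive triangles. Thus $p'$ is blocked, and so is $q'$ by symmetry. All other vertices meet negative edges.
\end{ex}

\begin{ex}[$N(x)=3K_2$]\label{ex:2}
Let $V=\{u,u',v,v',w,w',s\}$. For $z\in\{w,w'\}$, put
\begin{gather*}
x_{uz}=x_{vz}=x_{u'v'}=1,\qquad x_{uv'}=x_{u'v}=\tfrac34,\qquad x_{u'z}=x_{v'z}=\tfrac14,\\
x_{su'}=x_{sv'}=x_{sz}=\tfrac12,\qquad x_{uu'}=x_{vv'}=-\tfrac34,\qquad x_{ww'}=-1.
\end{gather*}
All degrees are $2$. The positive triangles $uv'z$, $u'vz$ and $u'v's$ have weight $2$. The remaining ones, $u'v'z$, $u'sz$ and $v'sz$, have smaller weight. Every pair of the neighbors $u',v',w,w'$ of $s$ lies in one of the tight sets $\{u',v'\}$, $\{u,v',z\}$, $\{u',v,z\}$ and $\{u,v,w,w'\}$. So all vertices are blocked.
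\end{ex}

\begin{ex}[$N(x)=2P_3$]\label{ex:3}
Let $V=\{p,q,1,2,3,4\}$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, put
\[
x_{pi}=x_{qj}=x_{pq}=1,\qquad x_{ij}=\tfrac34,\qquad x_{pj}=x_{qi}=-\tfrac12.
\]
All degrees are $2$, there is no positive triangle, and every vertex meets a negative edge.
\end{ex}

To separate a point from the convex hull of all the $M^\sigma$, we use a linear inequality.

\begin{lem}\label{lem:metric}
Let $\Gamma$ be a connected bipartite graph with at least three vertices, and let $\phi$ map $V$ onto its vertex set. Then
\[
\ell(x):=\sum_{uv\in\E_V}x_{uv}\dist_\Gamma(\phi(u),\phi(v))\geq4\qquad\text{for all }x\in\conv\bigcup_\sigma M^\sigma.
\]
\end{lem}

\begin{proof}
Relabel so that $\sigma$ is the identity. It suffices to consider $x=2\ee_{12}+\sum_{k\geq3}t^k_{i_kj_k}$ with $i_k,j_k<k$. We call $2\ee_{12}$ the summand of index $2$. By the triangle inequality and bipartiteness, $\ell$ takes a nonnegative even value on each summand.

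Let $k<k'$ be the indices at which $\phi$ first takes a second and a third value. The summand of index $k$ contributes $2\dist_\Gamma(\phi(1),\phi(k))$. We are done unless this distance is $1$. In that case the summand of index $k'$ contributes at least $1+1-1>0$, and hence at least $2$.
\end{proof}

A violation of this inequality persists under subdivision along $ij$: send all new vertices to $\phi(i)$. In Example \ref{ex:1}, take $\Gamma=K_{\{p,q\},\{1,2,3\}}$, and let $\phi$ erase primes. Then $\ell(x)=9-3-3=3$. The next example achieves the same for $3K_2$.

\begin{ex}[$N(x)=3K_2$ and $\ell(x)=3$]\label{ex:4}
Let $\Gamma$ be $K_{\{p,q\},\{1,2,3\}}$ with an extra vertex $4$ joined to $2$ and $3$. Put
\[
z=2\ee_{pq}+t^1_{pq}+t^2_{pq}+t^3_{pq}+t^4_{23},\qquad \bar x=\tfrac32z-\ee_{14}.
\]
All proper cuts of $z$ are at least $2$, so the same holds for $\bar x$. The weighting $\bar x$ equals $\frac32$ on the eight edges of $\Gamma$, equals $-\frac32$ on $pq$ and $23$, and equals $-1$ on $14$. Thus $\ell(\bar x)=12-3-3-3=3$. The vertices $1$ and $4$ have degree $2$. Each of $p,q,2,3$ has positive weight $\frac92$ and negative weight $-\frac32$, hence degree $3$.

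We correct these four degrees one at a time. For such a vertex $v$, add a vertex $v'$, move one third of every positive edge at $v$ to $v'$, and give $vv'$ weight $\frac12$. Then $v$ and $v'$ have degree $2$. The negative edges do not change, and neither do the cuts that do not separate $v$ from $v'$.

The remaining cuts are those of $\{v\}$, $\{v'\}$ and the sets $J\cup\{v'\}$, where $J$ is a proper subset of the old vertices other than $v$. Let $d$ be the cut function before the step, and let $\pi$ be the positive weight from $v$ to $J$ before the step. The new cut of $J\cup\{v'\}$ has weight $d(J)+2-\frac23\pi$. We know that $d(J)\geq2$. Also
\[
2\leq d(J\cup\{v\})\leq d(J)+3-2\left(\pi-\tfrac32\right),
\]
so $d(J)\geq2\pi-4$. Hence $d(J)\geq\frac23\cdot2+\frac13(2\pi-4)=\frac23\pi$, and the new cut is at least $2$.

After four steps we have a point $x\in R(V)$ with $|V|=10$, negative edges $pq,23,14$, and $x_{p1}=1$. If $\phi$ erases primes, then $\ell(x)=3$.
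\end{ex}

\begin{thm}\label{thm:onlyif}
The ``only if'' statements of Theorem C hold for $n\geq5$ in part (1), for $n\geq7$ in parts (2) and (3), and for $n\geq10$ in part (4).
\end{thm}

\begin{proof}
Proposition \ref{prop:box} proves (1). It also shows that $n$ must be isolated in (2).

Suppose that $H$ contains a forbidden graph. Each of Examples \ref{ex:1}--\ref{ex:4} has an edge of weight $1$ whose ends both meet negative edges, namely $p1$ or $uw$. Subdivide along it to reach $n$ vertices, and label the vertices so that $N(x)$ is the given subgraph of $H$.

For (2), use Example \ref{ex:1} or \ref{ex:2}. As $n$ is isolated in $H$, we can give the label $n$ to $p'$ or $s$, respectively. This vertex is blocked by Lemma \ref{lem:subdiv}(2). For (3), use Examples \ref{ex:1}--\ref{ex:3} and Lemma \ref{lem:subdiv}(3). For (4), use Examples \ref{ex:1} and \ref{ex:4} and Lemma \ref{lem:metric}.
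\end{proof}

\section{Application III: The untruncated polytope}

\subsection{Integral expressions}

The integral points of $Q(\kappa)$ correspond to the integral points of $R([n])$, by \eqref{eq:pair} and the formula $a_I=|I|-1-x(\E_I)$.

\begin{thm}\label{thm:integral}
If $4\leq n\leq6$, every integral $x\in R([n])$ is, after relabeling, of the form $\Delta+\sum_{k\geq4}t^k_{i_kj_k}$ with $i_k,j_k<k$. If $n\geq7$, some integral $x\in R([n])$ lies outside $\conv\bigcup_\sigma M^\sigma$.
\end{thm}

\begin{proof}
Let $n\leq6$. All positive weights equal $1$, and \eqref{eq:clique} excludes positive triangles. Suppose that every vertex meets a negative edge. Then every vertex has at least three neighbors, and the ends of a positive edge have disjoint neighborhoods. So $n=6$ and the positive edges form $K_{3,3}$. This gives a cut of weight $9$, whereas $d(I)=2|I|-2x(\E_I)$ is even.

Hence some vertex $s$ meets no negative edge, and it has exactly two neighbors $u,v$. In $x-t^s_{uv}$, a proper subset $X$ of $[n]\setminus\{s\}$ has cut $d_x(X\cup\{s\})$ if $u,v\in X$, and cut $d_x(X)$ otherwise. So $x-t^s_{uv}\in R([n]\setminus\{s\})$. We repeat until three vertices remain, where the only weighting is $\Delta$.

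For $n=7$, give weight $1$ to the edges of $K_{3,4}$. Give weight $-1$ to the three edges inside the smaller side and to a perfect matching of the larger side. All degrees are $2$ and there is no positive triangle, so this is a point of $R([7])$. With $\Gamma=K_{3,4}$ we get $\ell(x)=12-10=2$, violating Lemma \ref{lem:metric}. For $n>7$, subdivide a positive edge.
\end{proof}

\subsection{Extension complexity}

Let $P$ be a polytope with points $x^A$ and faces $F_B$, indexed by the subsets of a $k$-element set, such that $x^A\in F_B$ if and only if $|A\cap B|=1$. Kaibel and Weltge show that any polyhedron with affine image $P$ has at least $(3/2)^k$ facets \cite[Lemma 2 and Theorem 1]{KW}. They state this for the correlation polytope, and their proof uses only the property above.

\begin{thm}\label{thm:xc}
Any polyhedron with affine image $Q(\kappa)$ has at least $(3/2)^{n-4}$ facets.
\end{thm}

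\begin{proof}
Write $[n]=\{p,q\}\sqcup U$ and $U=\{r,r'\}\sqcup U_0$. For $A\subseteq U_0$, define $\beta\in\R^U$ to be $1$ on $A$ and $0$ on $U_0\setminus A$, with $\beta_r=-1$ and $\beta_{r'}=1-|A|$. Then $\beta(U)=0$, where $\beta(J)=\sum_{u\in J}\beta_u$. For $\varepsilon>0$ and distinct $u,v\in U$, define $x^A$ by
\[
x^A_{uv}=-\varepsilon\beta_u\beta_v,\qquad x^A_{pu}=x^A_{qu}=1-\tfrac\varepsilon2\beta_u^2,\qquad x^A_{pq}=2-\sum_{u\in U}x^A_{pu}.
\]
For $J\subseteq U$ we have $x^A(J,U\setminus J)=\varepsilon\beta(J)^2$. Therefore
\[
d(J\cup\{p\})=2+\varepsilon\beta(J)^2,\qquad d(J)=2|J|+\varepsilon\Big(\beta(J)^2-\sum_{u\in J}\beta_u^2\Big).
\]
These formulas show that all degrees are $2$ and that $x^A\in R([n])$ for small $\varepsilon$. For $B\subseteq U_0$, let $F_B$ be the face of $R([n])$ on which $B\cup\{r,p\}$ is tight. Since $\beta(B\cup\{r\})=|A\cap B|-1$, we have $x^A\in F_B$ exactly when $|A\cap B|=1$. As $|U_0|=n-4$, the bound follows.
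\end{proof}

A Minkowski sum of simplices with $N$ vertices in total is an affine image of their product, which has at most $N$ facets. Intersecting with $L$ half-spaces adds at most $L$ facets to this product. This gives the last sentence of Theorem E.

\end{document}
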